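# The number and the shape of permutominoes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Counting formulas for permutominoes have so far been known only under convexity assumptions. We prove that the number of all permutominoes of size $n$ is $n!\,\mu^{n+o(n)}$, where $3.29<\mu<4.45$. We also count the permutominoes of every macroscopic shape: the permutations defining a uniform random permutomino satisfy the same large deviation principle as uniform random permutations. In particular, the boundary of a typical permutomino fills the square. Finally, we enumerate column-convex permutominoes exactly. This solves a problem of Disanto, Frosini, Pinzani and Rinaldi and proves a conjecture of Beaton, Disanto, Guttmann and Rinaldi.

## 1. Introduction

In this paper a *polygon of order* $m$ is a simple closed curve with $m$ horizontal and $m$ vertical sides, no two of them collinear. If its sets of abscissae and ordinates are both $[m]=\{1,\dots,m\}$, it bounds a *permutomino of size* $n=m-1$. We identify a permutomino with its boundary.

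Traverse a polygon clockwise. Call a corner *odd* if a vertical side starts there, and *even* otherwise. The odd and the even corners of a permutomino are the graphs of two permutations $\pi_1$ and $\pi_2$ of $[m]$.

### Previous results

Permutominoes arose in Incitti's work on Kazhdan–Lusztig $R$-polynomials [10]. Disanto, Frosini, Pinzani and Rinaldi [6], and independently Boldi, Lonati, Radicioni and Santini [4], proved that there are
$$2(n+3)4^{n-2}-\frac n2\binom{2n}{n}$$
convex permutominoes of size $n$. Duchi [7] gave a bijective proof. Convex permutominoes are defined by square permutations [3], and a random square permutation concentrates on the boundary of a random rectangle [5].

Much less is known beyond the convex class. The column-convex case was posed as a problem in [6]. Let $c_n$ be the number of column-convex permutominoes of size $n$. Beaton, Disanto, Guttmann and Rinaldi [2] found a functional equation and upper and lower bounds for $c_n$. From numerical analysis they conjectured that
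$$c_n\sim \alpha\,(n+1)!\,h^n,\qquad \alpha\approx0.34191,\quad h\approx1.385933. \tag{1}$$
For unrestricted permutominoes there is a generation algorithm due to Tomás [12]. To my knowledge, neither their growth rate nor their typical shape has been determined.

### New results

Let $P_m$ be the number of all permutominoes of order $m$.

**Theorem A.** *The limit $\mu=\lim_{m\to\infty}(P_m/m!)^{1/m}$ exists, $P_m\le m!\,\mu^m$ for all $m\geq 2$, and*
$$3.296\ldots=2+2^{3/8}\ \le\ \mu\ \le\ 2+\sqrt6=4.449\ldots$$

The main theorem refines this count according to shape. Fix $K\ge2$ and split $[m]$ into the intervals $I_i=\{x:\lceil Kx/m\rceil=i\}$, $1\le i\le K$. The *$K$-profile* of a permutation is the matrix $a$ whose entry $a_{ij}$ is the number of points of its graph in $I_i\times I_j$. The profiles are the nonnegative integer matrices with row and column sums $|I_1|,\dots,|I_K|$. The number of permutations with profile $a$ is
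$$N_m(a)=\frac{\prod_i(|I_i|!)^2}{\prod_{i,j}a_{ij}!}. \tag{2}$$
Let $P_m(a)$ be the number of permutominoes for which $\pi_1$ has profile $a$.

**Theorem B.** *Fix $K\ge2$ and $\eta>0$. For all sufficiently large $m$ and every $K$-profile $a$,*
$$P_m(a)\le e^{\eta m}\mu^mN_m(a)
\qquad\text{and}\qquad
\sum_{\|a'-a\|_\infty\le6K^2}P_m(a')\ge e^{-\eta m}\mu^mN_m(a).$$

Thus self-avoidance, although it is a global constraint, contributes the same factor $\mu^m$ to every macroscopic shape.

A *permuton* is a probability measure on $[0,1]^2$ with uniform marginals. Permutons form a compact space in the weak topology. A permutation $\pi$ of $[m]$ gives a permuton $\gamma_\pi$, with density $m$ on the $m$ squares of side $1/m$ that correspond to its graph. Put $I(\gamma)=\iint g\log g$ if $\gamma$ has a density $g$, and $I(\gamma)=\infty$ otherwise.

**Corollary C.** *For a uniform random permutomino of order $m$, every closed set $F$ of permutons and every open set $G$ of permutons,*
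$$\limsup_{m\to\infty}\frac1m\log\Pr(\gamma_{\pi_1}\in F)\le-\inf_FI,\qquad
\liminf_{m\to\infty}\frac1m\log\Pr(\gamma_{\pi_1}\in G)\ge-\inf_GI .$$
*In particular, $\gamma_{\pi_1}$ and $\gamma_{\pi_2}$ converge in probability to Lebesgue measure. The boundary curve, scaled by $1/m$, converges in probability to the full unit square in the Hausdorff metric.*

For the column-convex class we obtain an exact answer.

**Theorem D.** *With $\ell=\log\frac1{1-t}$,*
$$1+2\sum_{n\ge1}\frac{c_n\,t^n}{(n+1)!}=\frac{(2-t)\,\ell}{t\,(2-t-\ell)}. \tag{3}$$
*This series is not D-finite. If $w=0.2784645\ldots$ is the positive solution of $we^w=1/e$, then*
$$\frac{c_n}{(n+1)!}=\frac{w(1+w)}{2(1-w)^2}\,(1-w)^{-n}+o(1).$$
*Hence conjecture (1) holds, with $h=1/(1-w)$ and $\alpha=w(1+w)/(2(1-w)^2)$.*

### Methods

We replace ordinates by real numbers, so that counts become volumes, as in the spectral approach to consecutive patterns [8]. The existence of $\mu$ comes from a concatenation argument in the style of Hammersley [9]. The lower bound on $\mu$ uses the entropy of a stationary walk, in the spirit of [1].

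The main new ingredients are Lemmas 4 and 5. The first cuts almost every permutomino into rectangular pieces with few crossings. The second closes each piece into a polygon without losing a factorial factor.

## 2. Three elementary lemmas

For any two $m$-element sets of reals, exactly $P_m$ polygons have these sets as their abscissae and ordinates. Put $v_m=P_m/m!$ and
$$\Delta_N=\{0<y_1<\dots<y_N<1\}.$$
The polygons with abscissae $1,\dots,m$ and ordinates in $(0,1)$ form $P_m$ copies of $\Delta_m$. Their total volume is therefore $v_m$.

**Lemma 1.**

*(a) In any axis-parallel rectangle, the numbers of odd and even corners of a polygon differ by at most $2$.*

*(b) A permutation of $[m]$ equals $\pi_1$ for at most $8^m$ permutominoes. The same holds for $\pi_2$.*

*Proof.* (a) Take a point $z$ that shares no coordinate with a corner. Count odd minus even corners in the quadrant south-west of $z$. A vertical side contributes only if it crosses the leftward ray from $z$. It then contributes $+1$ if directed upwards and $-1$ if directed downwards. So the count is $1$ if $z$ is inside the polygon and $0$ otherwise. Inclusion–exclusion over four quadrants gives the claim.

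(b) Each even corner $e$ is joined vertically to an odd corner $p$ and horizontally to an odd corner $q$. At $p$, record whether $e$ is above or below $p$. At both $p$ and $q$, record whether $q$ is left or right of $e$. This uses three bits per odd corner.

To recover the corners $e$ for which $q$ lies to the left, sweep from left to right. On reaching the corresponding $p$, we know which horizontal sides of this kind have started and not yet ended. The corner $e$ lies on one of them. Since sides do not cross, it lies on the first one met from $p$ in the recorded direction. A sweep from right to left recovers the other even corners. A reflection exchanges odd and even corners, which gives the statement for $\pi_2$. ∎

**Lemma 2 (gluing).** *Let a polygon $P$ lie entirely to the left of a polygon $Q$, and suppose they have no ordinate in common. By changing four corners, they can be joined into one polygon with the same abscissae and ordinates. The result and the order of $P$ determine $P$ and $Q$. The same holds with the two axes exchanged.*

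*Proof.* Delete the rightmost side $\{e\}\times[a,b]$ of $P$ and the leftmost side $\{f\}\times[c,d]$ of $Q$. If $c<b$, add the paths
$$(e,a)\to(e,c)\to(f,c),\qquad (e,b)\to(f,b)\to(f,d).$$
If $c>b$, add the paths
$$(e,b)\to(e,d)\to(f,d),\qquad (e,a)\to(f,a)\to(f,c).$$
In each case the two paths are disjoint, and the result is a polygon. The order of $P$ identifies $e$ and $f$, so the operation can be undone. ∎

**Lemma 3 (capping).** *Suppose $N\ge1$ ends of a family of disjoint arcs are arranged in a row. Then at least $\lfloor (N-1)/2\rfloor$ adjacent pairs consist of ends of different arcs.*

*Proof.* An arc has only two ends. So among any two consecutive adjacent pairs, at least one has this property. ∎

Joining such a pair of ends never closes a loop.

## 3. Proof of Theorem A

### 3.1 Existence

Split $a+b$ ordinates between a polygon of order $a$ and a polygon of order $b$ placed to its right. Lemma 2 gives $P_{a+b}\ge\binom{a+b}aP_aP_b$. Hence $v_{a+b}\ge v_av_b$ for $a,b\ge2$. By Fekete's lemma, $v_m^{1/m}$ converges to its supremum $\mu$. We next show that $\mu$ is finite.

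### 3.2 The upper bound

Sweep a vertical line across a polygon whose ordinates lie in $(0,1)$. Between two vertical sides, the line meets an even number $2k$ of horizontal sides, which we call *strands*. Their ordinates form the *state* $y\in\Delta_{2k}$. They cut $(0,1)$ into $2k+1$ *gaps*. Each vertical side performs one of three *steps*:

- a *jump* moves one strand to a new position between its neighbours (or the endpoints $0,1$);
- a *birth* creates two strands in the same gap;
- a *death* removes two adjacent strands.

Work on $\bigoplus_{k\ge0}L^2(\Delta_{2k})$, where $\Delta_0$ is a point. Let $Jf(y)$ be the integral of $f$ over all states reached from $y$ by a jump. Define $Bf(y)$ in the same way for births. Then $B^*$ sums over deaths.

Let $\mathbf e$ be the unit vector of the empty state. The number $\langle \mathbf e,(J+B+B^*)^m\mathbf e\rangle$ is the volume of all $m$-step sequences from the empty state to itself. These include the sweeps of all polygons of order $m$, so
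$$v_m\le(\|J\|+2\|B\|)^m.$$

The kernel of $J$ is symmetric. Its row sums are at most $2$, since each gap is available to at most two strands. Hence $\|J\|\le2$.

For a birth $y\to y'$, let $\lambda$ be the length of the gap of $y$ in which it occurs. The Cauchy–Schwarz inequality, on the space of all births, gives
$$|\langle f,Bg\rangle|^2\le\Big(\int |f(y)|^2\lambda^{-1}\Big)\Big(\int |g(y')|^2\lambda\Big).$$
For fixed $y$, the births in a gap of length $\lambda$ have volume $\lambda^2/2$. So the first factor is $\frac12\|f\|^2$. For fixed $y'$, the possible values of $\lambda$ are the sums of three consecutive gaps of $y'$, and these add up to at most $3$. So the second factor is at most $3\|g\|^2$. Therefore $\|B\|\le\sqrt{3/2}$, and $\mu\le2+\sqrt6$.

### 3.3 The lower bound

A *marked state of level $k$* is a pair $(\sigma,y)$, where $y\in\Delta_{2k}$ and $\sigma$ is a noncrossing perfect matching of the strands. The matching records which strands are connected to the left of the sweep line. A jump keeps $\sigma$, and a birth adds a matched pair. A death is allowed only for two strands that are not matched to each other, and it matches their former partners.

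On marked states, steps and walks we use counting measure for the discrete data and Lebesgue measure for the ordinates. Level $k$ has volume $V_k=C_k/(2k)!$, where $C_k$ is the Catalan number.

Fix $N\geq1$. Let $W_r$ be the volume of the $r$-step walks that stay in levels $N,\dots,2N$. Any marked state of level $k$ can be created from the empty state by $k$ births. By Lemma 3 it can be closed into a single loop by joining $k$ pairs of strands in turn. Neither operation needs a new ordinate. Fixing one choice of each for every matching, we obtain
$$W_r\le\sum_{N\le k,k'\le2N}v_{r+k+k'}=O_N(\mu^r).$$

Write $\operatorname{Ent}(f)=-\int f\log f$. Let $f$ be a probability density on steps whose initial and final states have the same density $d$. It defines a stationary Markov chain, whose $r$-step walk has entropy
$$\operatorname{Ent}(d)+r\big(\operatorname{Ent}(f)-\operatorname{Ent}(d)\big).$$
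By Jensen's inequality this is at most $\log W_r$. Provided the entropies are finite, as they will be below, it follows that
$$\log\mu\ge\operatorname{Ent}(f)-\operatorname{Ent}(d). \tag{4}$$

For each $k$ we define three random steps. In each, we choose uniformly and independently a matching $\sigma$ of level $k$, a strand $i\in[2k]$, and a direction, up or down.

- **Jump.** Strand $i$ jumps in that direction. The ordinates involved are uniform in $\Delta_{2k+1}$.
- **Birth.** A matched pair is born next to strand $i$, in that direction. The ordinates involved are uniform in $\Delta_{2k+2}$.
- **Death.** Start from the final state of this birth. Remove the old strand $i$ together with the nearer new strand.

By symmetry, the initial and final states of the jump have the same law.

After the death, the farther new strand inherits the partner of strand $i$, so the matching is again $\sigma$. Undoing the birth deletes the ordinates in positions $(i+1,i+2)$ or $(i,i+1)$, according as the direction is up or down. The death deletes the other of these two pairs. Since the direction is uniform, the final state of the death has the same law as the initial state of the birth.

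We now compute entropies as $k\to\infty$. For the jump,
$$\operatorname{Ent}(\text{jump})=\log\frac{4kC_k}{(2k+1)!}=\log V_k+\log2+o(1).$$
For the birth, each gap is chosen with probability at most $1/(2k)$, so
$$\operatorname{Ent}(\text{birth})\ge\log\frac{2kC_k}{(2k+2)!}.$$

A given death arises from at most two choices of the data. It arises from two exactly when $\sigma$ matches strand $i$ to its neighbour in the opposite direction. By the symmetry of the Narayana numbers, $\sigma$ has on average $(k+1)/2$ matched adjacent pairs. So this event has probability $(k+1)/(4k)$, and
$$\operatorname{Ent}(\text{death})=\log\frac{4kC_k}{(2k+2)!}-\frac{k+1}{4k}\log2 .$$
Since $C_{k+1}/C_k\to4$, we get
$$\operatorname{Ent}(\text{birth})+\operatorname{Ent}(\text{death})\ge\log V_k+\log V_{k+1}-\tfrac54\log2+o(1).$$

Define $f$ by choosing $k$ uniformly in $\{N,\dots,2N-1\}$ and then choosing the jump, birth or death with probabilities $p,q,q$. By the observations above, the initial and final states have a common density $d$. The $3N$ components of $f$ have disjoint supports. Hence $\operatorname{Ent}(f)$ equals $\log N-p\log p-2q\log q$ plus the mean entropy of a component. Conditioning on the level of the initial state gives
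$$\operatorname{Ent}(d)\le\log(N+1)+\frac1N\sum_{k=N}^{2N-1}\big((p+q)\log V_k+q\log V_{k+1}\big).$$
The terms $\log V_k$ cancel in (4). Letting $N\to\infty$, we find
$$\log\mu\ge p\log\frac2p+2q\log\frac{2^{-5/8}}q .$$
Taking $p:q=2:2^{-5/8}$ yields $\mu\ge2+2^{3/8}$. This proves Theorem A. ∎

## 4. Cutting and closing

The *$L$-grid* divides the square $[\frac12,m+\frac12]^2$ into $L^2$ *cells*, by the horizontal and vertical lines at $\lfloor jm/L\rfloor+\frac12$. The $L$-profile of $\pi_1$ counts the odd corners in these cells. A *bar* is a rectangle formed by consecutive cells in one row or one column.

A permutomino can cross a single grid line a linear number of times, so we cannot afford to cut along all grid lines. Instead we cut along bars chosen to fit the permutomino.

**Lemma 4 (cutting).** *Fix $K\ge2$ and $0<\varepsilon<1$. There is a finite set $\mathcal L$ of multiples of $K$ such that the following holds for all large $m$. For all but at most $m!\,K^{-m}$ permutominoes of order $m$, some $L$-grid with $L\in\mathcal L$ has a partition into bars whose boundaries the permutomino crosses at most $\varepsilon m$ times.*

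*Proof.* Let $M\ge12/\varepsilon$ be a large even integer, to be fixed at the end. Put
$$\mathcal L=\{KM^{2r}:1\le r\le M^2\}.$$

*Choice of scale.* The $M^2$ intervals $(m/(ML),\,Mm/L]$, $L\in\mathcal L$, are disjoint. Given a permutomino, choose $L$ so that at most $2m/M^2$ of its $2m$ sides have their length in the corresponding interval. Call these sides *medium*. Call the other sides *short* or *long* according as their length is below or above the interval.

A medium side crosses at most $M$ grid lines. A short horizontal side crossing a given grid line has its left end at one of at most $m/(ML)$ abscissae, and each abscissa carries two corners. The same applies to short vertical sides. So the number of crossings of grid lines by medium and short sides is at most
$$\frac{2m}{M^2}\cdot M+2L\cdot\frac{2m}{ML}=\frac{6m}M\le\frac{\varepsilon m}2. \tag{5}$$

*Few cells meet long sides of both directions.* Call a cell *bad* if it meets a long horizontal side and a long vertical side. A long side crosses at least $M$ grid lines. From any cell that it meets, it therefore extends at least $M/2$ cells in some direction. So every bad cell has at least one of four types: right–up, right–down, left–up or left–down.

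Index cells by (column, row). Suppose $(i,j)$ and $(i+d,j-d)$ both have type right–up, with $0<d<M/2$. The horizontal side from the first cell passes completely through the cell $(i+d,j)$. So does the vertical side from the second. These two sides then cross, which is impossible.

Hence each antidiagonal of the grid contains at most $2L/M$ cells of this type. The other types are symmetric. So there are at most $16L^2/M$ bad cells.

*The bars.* Label a cell H in either of two cases:

- a long horizontal side passes completely through it;
- it is not bad and it meets a long horizontal side.

Define the label V in the same way for vertical sides. A cell with both labels would be bad. Long sides would then pass completely through it in both directions, which is impossible.

As bars, take the maximal horizontal runs of H cells, the maximal vertical runs of V cells, and the unlabelled single cells.

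Every cell met by a long horizontal side has label H, except possibly a bad cell containing one of its endpoints. The same holds for vertical sides and V. So the long sides make at most two crossings of bar boundaries for each corner lying in a bad cell. Together with (5), this gives the required partition unless the bad cells contain more than $\varepsilon m/4$ corners.

*The exceptions.* For large $m$, the set $S$ of lattice points in bad cells satisfies $|S|\le17m^2/M$. The number of possible sets $S$ is bounded independently of $m$. In an exceptional permutomino, $\pi_1$ or $\pi_2$ has at least $r=\lceil\varepsilon m/8\rceil$ points in $S$.

Since $m!/(m-r)!\ge(m/e)^r$, the number of such permutations is at most
$$\binom{|S|}r(m-r)!\le m!\left(\frac{e^2|S|}{rm}\right)^r\le m!\left(\frac{136e^2}{M\varepsilon}\right)^{r}.$$
By Lemma 1(b), the number of exceptional permutominoes is at most $O_{K,M}(8^m)$ times this. If $M$ is large enough in terms of $K$ and $\varepsilon$, the result is below $m!\,K^{-m}$ for all large $m$. ∎

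We next count the possible contents of a bar. A *tangle* in a rectangle is a finite family of disjoint simple arcs with the following properties. The arcs consist of horizontal and vertical segments, no two of them collinear. Each arc meets the boundary of the rectangle exactly at its two ends. Two tangles have the same *type* if they differ by increasing reparametrizations of the axes.

**Lemma 5 (closing).** *There is an absolute constant $A$ such that, for all integers $b,k\ge0$, the number of types of tangles with at most $2b+2$ corners and exactly $k$ ends is at most*
$$A\,(b+k+1)^A\;b!\,\mu^b\,(4\mu)^k\binom{b+k}k .$$

*Proof.* The case $k=0$ is trivial. Otherwise, fix the numbers $k_1,\dots,k_4$ of ends on the four sides of the rectangle $R$. There are at most $(k+1)^4$ choices. We close each tangle into a polygon in many different ways.

Treat the four sides in turn. Prolong the $k_i$ ends on side $i$ outwards. While more than two of them remain, join two adjacent remaining ends that belong to different arcs. Do this by a segment parallel to the side, placed farther out than all the previous ones. This adds
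$$s_i=\max\big(0,\lfloor(k_i-1)/2\rfloor\big)$$
segments. By Lemma 3 it can be done in at least $s_i!$ ways. Put $s=\sum_i s_i\le k$.

Prolong the remaining ends to the boundary of a larger rectangle $R'$. There are at most eight ends, and so at most four arcs. While there are two or more arcs, some two cyclically consecutive ends belong to different arcs. Join them by a path running just outside the rectangle, using at most six corners and new coordinates. Then enlarge the rectangle and prolong the other ends. Close the last arc in the same way.

The result is a polygon with at most $2b+2+2s+24$ corners. Its order $m'$ is thus at most $b+s+13$. There are at most $(m'+1)^8$ possible positions of $R$ and $R'$ relative to its coordinates. These positions and the underlying permutomino determine both the type of the tangle and the sequence of joins made inside $R'$.

By Theorem A, the number of types with the given $k_i$ is therefore at most
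$$\frac{(b+s+14)^9\,(b+s+13)!\,\mu^{b+s+13}}{s_1!\,s_2!\,s_3!\,s_4!}.$$
Now use $\prod_i s_i!\ge s!/4^s$, the identity $(b+s)!/s!=b!\binom{b+s}s$, and $s\le k$. ∎

## 5. Proofs of Theorem B and Corollary C

### 5.1 The upper bound

By (2), $N_m(a)\ge\prod_i|I_i|!\ge m!\,K^{-m}$. So the exceptions in Lemma 4 contribute at most $N_m(a)$ to $P_m(a)$.

Fix $\varepsilon$, a value $L\in\mathcal L$, a partition of the $L$-grid into bars, and an $L$-profile $b$. For a union of cells $X$, let $b(X)$ be the sum of $b$ over $X$. Let $\mathrm{col}_i$ and $\mathrm{row}_i$ denote the columns and rows of the grid, and let $m_i$ be their common width.

Consider the permutominoes with profile $b$ that cross the bar boundaries at most $\varepsilon m$ times. Put $q=\lfloor2\varepsilon m\rfloor$. We encode each of them by three pieces of data.

**1.** For each abscissa and each ordinate, record the bar containing the odd corner with that coordinate. The number of possibilities is at most
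$$\prod_i\frac{m_i!}{\prod_Rb(R\cap\mathrm{col}_i)!}\ \cdot\ \prod_j\frac{m_j!}{\prod_Rb(R\cap\mathrm{row}_j)!}, \tag{6}$$
where $R$ runs over the bars.

**2.** For each side and each of the two directions along its line, record how many bar boundaries the side crosses in that direction from its odd corner. These are $4m$ nonnegative integers with sum at most $q$. So there are at most $\binom{4m+q}q$ possibilities.

The permutomino meets each bar $R$ in a tangle. The data so far determine the abscissae of its vertical segments, the ordinates of its horizontal segments, and its number $k_R$ of ends. Moreover $\sum_Rk_R\le q$.

**3.** Record the type of each tangle. Together with the previous data, this determines the permutomino. By Lemma 1(a), the tangle in $R$ has at most $2b(R)+2$ corners. By Lemma 5 and Vandermonde's identity, the number of possibilities is at most
$$m^{O(1)}\,\mu^m(4\mu)^q\binom{m+q}q\prod_Rb(R)!. \tag{7}$$
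Here and below the implied constants depend only on $K$ and $\varepsilon$.

Each bar $R$ lies in a single row or a single column. Its contribution to the denominator of (6) is therefore $b(R)!\prod_{(i,j)\in R}b_{ij}!$. The factors $b(R)!$ cancel against those in (7), and what remains of (6) is exactly $N_m(b)$. The number of permutominoes under consideration is thus at most
$$m^{O(1)}(4\mu)^q\binom{4m+q}q^2\mu^mN_m(b).$$

The $L$-grid refines the $K$-grid, so the numbers $N_m(b)$ for $b$ refining $a$ add up to $N_m(a)$. There are $O(1)$ choices for $L$ and for the partition. Finally, if $\varepsilon$ is small enough, then $(4\mu)^q\binom{4m+q}q^2\le e^{\eta m/2}$. This proves the first inequality of Theorem B.

### 5.2 The lower bound

We first modify $a$ so that all its entries are at least $2$. Let $\delta=3K^2/m$ and consider the real matrix with entries
$$(1-\delta)a_{ij}+\delta\,|I_i||I_j|/m .$$
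It has the same row and column sums as $a$. For large $m$ its entries are at least $2$. By the integrality theorem for flows, we can round each entry up or down while preserving these sums. This gives a profile $a^*$ with all entries at least $2$ and $\|a^*-a\|_\infty\le3K^2+1$. By (2), $N_m(a^*)\ge m^{-O(1)}N_m(a)$.

Distribute the abscissae of each column and the ordinates of each row among its cells, giving $a^*_{ij}$ of each to the cell $(i,j)$. In every cell, draw a polygon on the coordinates it receives. The number of ways to do this is
$$\frac{\prod_i(|I_i|!)^2}{\prod_{i,j}(a^*_{ij}!)^2}\prod_{i,j}P_{a^*_{ij}}=N_m(a^*)\prod_{i,j}v_{a^*_{ij}} .$$
By Theorem A there is $c>0$ such that $v_r\ge c\,(\mu e^{-\eta/2})^r$ for all $r\ge2$. So for large $m$ this number is at least $e^{-\eta m}\mu^mN_m(a)$.

Using Lemma 2, glue the polygons of each row from left to right, and then glue the rows from bottom to top. This produces a permutomino of order $m$. For given $a^*$ the construction is injective.

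At most $4K^2$ corners have changed. By Lemma 1(a), the resulting profile differs from $a^*$ by at most $2K^2+1$ in each entry. It therefore differs from $a$ by at most $5K^2+2\le6K^2$. This proves Theorem B. ∎

### 5.3 Proof of Corollary C

Let $\rho$ be a uniform random permutation of $[m]$. A theorem of Trashorras [13], in the form given in [11, Theorem 1], states that $\gamma_\rho$ satisfies the two inequalities of the corollary. We transfer them to $\gamma_{\pi_1}$.

Metrize the permutons by the supremum distance between their distribution functions. These functions are increasing and $1$-Lipschitz in each variable. So if the $K$-profiles of two permutations differ by at most $6K^2$ in each entry, their permutons are within distance $3/K$ for large $m$.

There are $m^{O(1)}$ profiles, and $P_m=m!\,\mu^me^{o(m)}$. Let $\Lambda$ be any set of permutons, and let $\Lambda^\delta$ be its closed $\delta$-neighbourhood. Theorem B, with $K\ge3/\delta$, gives
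$$\Pr(\gamma_{\pi_1}\in\Lambda)\le e^{o(m)}\Pr(\gamma_\rho\in\Lambda^\delta),\qquad
\Pr(\gamma_\rho\in\Lambda)\le e^{o(m)}\Pr(\gamma_{\pi_1}\in\Lambda^\delta).$$

Apply the first inequality to a closed set $F$ and let $\delta\to0$. The space is compact and the relative entropy $I$ is lower semicontinuous, so $\inf_{F^\delta}I\to\inf_FI$. This proves the upper bound. For the lower bound, apply the second inequality to a small open ball around any point of $G$.

The function $I$ vanishes only at Lebesgue measure. Hence $\gamma_{\pi_1}$ converges to Lebesgue measure in probability, and by Lemma 1(a) so does $\gamma_{\pi_2}$. In particular, with probability tending to $1$, every cell of any fixed grid contains a corner. This gives the Hausdorff convergence. ∎

## 6. Proof of Theorem D

### 6.1 The generating function

A permutomino of size $n$ is column-convex exactly when its sweep consists of one birth, then $n-1$ jumps, then one death. Therefore
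$$\frac{c_n}{(n+1)!}=\int_{\Delta_2}J^{n-1}1,\qquad
Jf(a,b)=\int_0^bf(x,b)\,dx+\int_a^1f(a,y)\,dy .$$

Fix $0<t<\frac12$. The series $F=\sum_{r\ge0}t^rJ^r1$ converges uniformly, so $F$ is continuous. It satisfies $F=1+tJF$ and $F(a,b)=F(1-b,1-a)$. Put
$$g(b)=\frac12+t\int_0^bF(x,b)\,dx,\qquad s(b)=g(b)+g(1-b).$$
The left side of (3) is then
$$A(t):=1+2t\int_{\Delta_2}F=\int_0^1s(b)\,db .$$

The equation $F=1+tJF$ says that $F(a,b)=g(b)+g(1-a)$. Substituting this into the definition of $g$ gives
$$(1-tb)\,g(b)=\frac12+t\int_0^bg(1-x)\,dx .$$
So $g$ is differentiable, and $(1-tb)g'(b)=t\,s(b)$. Consequently
$$s'(b)=\Big(\frac t{1-tb}-\frac t{1-t+tb}\Big)s(b).$$
Hence, for some constant $\kappa$ depending on $t$,
$$s(b)=\frac{\kappa}{(1-tb)(1-t+tb)} .$$

Write $\tau=2-t$ and substitute $x=1-tb$. Partial fractions give
$$\int_0^1g'=\kappa\int_{1-t}^1\frac{dx}{x^2(\tau-x)}=\kappa\Big(\frac t{\tau(1-t)}+\frac{2\ell}{\tau^2}\Big),$$
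$$\int_0^1s=\frac\kappa t\int_{1-t}^1\frac{dx}{x(\tau-x)}=\frac{2\kappa\ell}{t\tau}.$$
The constant $\kappa$ is determined by
$$1=2g(0)=s(0)-\int_0^1g'=\frac{2\kappa(\tau-\ell)}{\tau^2}.$$
It follows that $A(t)=\tau\ell/\big(t(\tau-\ell)\big)$, which is (3).

As a check,
$$A(t)=1+t+\tfrac43t^2+\tfrac{11}6t^3+\tfrac{38}{15}t^4+\tfrac{631}{180}t^5+\tfrac{1529}{315}t^6+\cdots$$
gives $c_n=1,4,22,152,1262,12232,\dots$, in agreement with the known values (OEIS A196275).

### 6.2 Asymptotics

Put $z=1-t$. On the principal branch, $\tau-\ell=1+z+\operatorname{Log}z$. Its imaginary part $\operatorname{Im}z+\operatorname{Arg}z$ vanishes only for real $z>0$. On that half-line the function is increasing, and its only zero is $z=w$.

The singularity of (3) at $t=0$ is removable, and $A(t)\to-1$ as $t\to1$. So $A$ is analytic in the open unit disc and continuous on the closed disc, apart from one simple pole at $t_0=1-w$.

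At $t_0$ we have $\tau=\ell=1+w$ and $\frac d{dt}(\tau-\ell)=-(1+w)/w$. The polar part of $A$ is therefore
$$\frac{w(1+w)}{t_0\,(t_0-t)} .$$
After subtracting it, the Taylor coefficients tend to $0$ by the Riemann–Lebesgue lemma. Hence
$$\frac{2c_n}{(n+1)!}=w(1+w)\,t_0^{-n-2}+o(1),$$
as claimed.

### 6.3 The series is not D-finite

The equation $ze^z=1/e$ has infinitely many complex solutions, namely the values of the branches of the Lambert function at $1/e$. None of them is $0$ or $\pm1$. For each solution, $\tau-\ell$ vanishes at $t=1-z$ on some branch of the logarithm, while $\tau\ell=(1+z)^2\ne0$ there.

So the analytic continuations of $A$ have poles at infinitely many points. A solution of a linear differential equation with polynomial coefficients has only finitely many singular points. Hence $A$ is not D-finite. ∎

## 7. Concluding remarks

Theorems A and D are the two ends of one hierarchy. Consider the permutominoes in which every column has at most $k$ connected components. Left-to-right gluing preserves this class, so it has its own constant $\mu_k$, defined like $\mu$ and again equal to a supremum over $m$. Exchanging the suprema over $m$ and $k$ shows that $\mu_k$ increases to $\mu$. Theorem D gives $\mu_1=1/(1-w)$.

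We have not determined the exact value of $\mu$, nor the subexponential factor in $P_m$.
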